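\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}{Example}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\dotgeq}{\mathrel{\dot{\geq}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The complete DMT classification of division algebra codes\\ and the limits of asymmetric lattice codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the diversity-multiplexing gain trade-off (DMT) of the lattice code attached to an order in a division algebra. The center may be any number field, and the ramification, the matrix embedding, the number of receive antennas and the multiplexing gain are arbitrary. With at least two receive antennas, only the full rank codes with imaginary quadratic center are optimal.

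We then ask whether other lattices do better in the channel with $n$ transmit and $m<n$ receive antennas. Almost every lattice of rank $2mT$ and delay $T$ is DMT optimal if $T\geq m+n-1$, and almost none is if $T$ is smaller. For minimal delay we prove Vehkalahti's conjecture on approximately universal lattices. We also prove his conjecture that no lattice of rank $2mn$ is DMT optimal, in the case where the lattice spans a complex subspace, $m\geq3$, and $n$ is large in terms of $m$.
\end{abstract}

\section{Introduction}

In \cite{LVG}, Luzzi, Vehkalahti and Gorodnik used the union bound to obtain lower bounds for the DMT of codes from division algebras whose center is $\Q$ or an imaginary quadratic field. Their bounds hold up to a multiplexing gain that depends on the number of receive antennas. For imaginary quadratic centers the exact curve was known from \cite{EKPKL}. For center $\Q$ they conjectured that their two curves are exact for all multiplexing gains.

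Vehkalahti and Luzzi \cite{VL} proved this for the embeddings into real and quaternionic matrices, and stated the case of the regular representation as a conjecture. They also treated multi-block codes in real or quaternionic space, which arise from totally real centers. Complex multi-block codes had been analyzed by Lu \cite{Lu}.

Here we give one formula for all division algebras over number fields and all embeddings (Theorem \ref{main}). Real, quaternionic and complex places may occur together and with different multiplicities. The formula shows that when $1<m<n$, no division algebra code of rank less than $2n^2$ is optimal in the $n\times m$ channel.

This leads to the question that motivates \cite{VL}. A receiver with $m$ antennas observes $2mT$ real dimensions in $T$ channel uses, so for decoding one would like an optimal lattice of rank $2mT$. Schemes based on antenna selection achieve this with delay greater than $n$ \cite{LH,Lu10}. For $T=n$, Vehkalahti \cite{V} made two conjectures. The first, restated as Conjecture 1 in \cite{VL}, says that the lattice form of the approximate universality criterion of \cite{TV} can be met only if $m=n$ or $(n,m)=(2,1)$. The second says that a DMT optimal lattice of rank $2mn$ exists only if $m=n$ or $m=1$.

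We prove the first conjecture (Theorem \ref{AU}). We show that $T=m+n-1$ is the exact threshold for the optimality of a typical lattice of rank $2mT$ (Theorem \ref{generic}). Finally, we prove the second conjecture for all lattices that span a complex subspace, when $m\geq3$ and $n>(2m+1)^32^{2m+3}$ (Theorem \ref{nogo}). This class contains every code that is complex linear in QAM or HEX symbols. The remaining cases of the second conjecture, including $m=2$, are not settled here.

\section{Notation and preliminaries}

\subsection{Division algebras and their embeddings}

Let $\D$ be a division algebra of degree $q$ whose center $F$ is a number field, and let $\Lambda$ be an order in $\D$. An \emph{embedding} is a unital ring homomorphism $\psi:\D\to M_n(\C)$ such that $\psi(\Lambda)$ is discrete. Equivalently, the $\R$-linear extension of $\psi$ is injective on
$$\D_\R=\D\otimes_\Q\R\simeq\prod_\nu M_{q_\nu}(\K_\nu).$$
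Here $\nu$ runs over the infinite places of $F$, and $\K_\nu$ is $\R$, $\C$ or $\Hh$.

Let $e_\nu$ be the identity of the factor at $\nu$. The simple modules of $M_{q_\nu}(\K_\nu)\otimes_\R\C$ have complex dimension $q$. Hence $\psi(e_\nu)$ has rank $\mu_\nu q$ for an integer $\mu_\nu\geq1$, and $n=q\sum_\nu\mu_\nu$. For $m$ receive antennas we attach the following parameters to $\nu$.
$$
\begin{array}{l|cccc}
\text{type of }\nu&\K_\nu&\beta_\nu=\dim_\R\K_\nu&q_\nu&p_\nu\\ \hline
\text{complex}&\C&2&q&m\mu_\nu\\
\text{real, unramified in }\D&\R&1&q&2m\mu_\nu\\
\text{real, ramified in }\D&\Hh&4&q/2&m\mu_\nu
\end{array}
$$

\begin{lemma}\label{module}
There is an $\R$-linear isomorphism $H\mapsto(H_\nu)_\nu$ from $M_{m,n}(\C)$ to $\prod_\nu M_{p_\nu,q_\nu}(\K_\nu)$ that sends $H\psi(x)$ to $(H_\nu x_\nu)_\nu$ for all $x=(x_\nu)_\nu\in\D_\R$.
\end{lemma}

\begin{IEEEproof}
Through $\psi$, the space $M_{m,n}(\C)$ is a right module over the semisimple algebra $\D_\R$. Its component at $\nu$ has real dimension $2m\mu_\nu q=\beta_\nu p_\nu q_\nu$. It is therefore a sum of $p_\nu$ copies of the simple module of row vectors $\K_\nu^{q_\nu}$.
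\end{IEEEproof}

\subsection{System model}

The channel has $n$ transmit antennas, $m$ receive antennas and delay $T\geq n$:
$$Y=\sqrt\rho\,H\bar X+W.$$
The entries of $H\in M_{m,n}(\C)$ and $W\in M_{m,T}(\C)$ are independent $\mathcal N_\C(0,1)$ variables. The receiver knows $H$ and uses maximum likelihood decoding.

For a lattice $L\subset M_{n,T}(\C)$ of rank $k$, let $L(M)=\{X\in L:\norm X\leq M\}$, with the Frobenius norm. As in \cite{LVG,VL}, the code of multiplexing gain $r>0$ is
$$\mathcal C(\rho)=M^{-1}L(M),\qquad M=\rho^{rT/k}.$$
Let $P_e$ be its average error probability. We say that $L$ has DMT $d(r)$ if $P_e\doteq\rho^{-d(r)}$, that is, if $\log P_e/\log\rho\to-d(r)$. The symbols $\dotleq$ and $\dotgeq$ refer to the upper and lower limits. Constant factors in $\rho$ do not affect these notions.

Let $d^*_{p,q}$ be the piecewise linear function through the points $(s,(p-s)(q-s))$, $s=0,\dots,\min(p,q)$, extended by zero for larger $s$. Every code satisfies $P_e\dotgeq\rho^{-d^*_{m,n}(r)}$ \cite{ZT}. We call $L$ \emph{DMT optimal} if its DMT is $d^*_{m,n}(r)$ for $0<r<\min(m,n)$. Note that $d^*_{m,n}(r)=mn-(m+n-1)r$ for $r\leq1$.

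We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if also $g\ll f$. Implied constants may depend on the lattice, on the dimensions and on $\varepsilon$.

\section{Two-sided bounds on the error probability}

For $A\in M_{m,n}(\C)$ put
$$Q_A(X)=\norm X^2+\norm{AX}^2,\qquad \lambda(A)=\min_{X\in L\setminus\{0\}}Q_A(X)^{1/2},\qquad P(\rho,R)=\PP\{\lambda(\sqrt\rho H)\leq R\}.$$
The form $Q_A$ is the metric of regularized lattice decoding \cite{ECD,JE}. Its minimum controls the error probability from both sides.

\begin{lemma}\label{twosided}
For every fixed $N$ and all large $\rho$,
$$P(\rho,M/2)\ll P_e\leq P(\rho,3M\log\rho)+O(\rho^{-N}).$$
\end{lemma}

\begin{IEEEproof}
A difference of two points of $L(M)$ has norm at most $2M$. So if $\lambda(\sqrt\rho H)>3M\log\rho$, the received codewords are at least $2\log\rho$ apart. An error then requires $\norm W\geq\log\rho$, which has probability $O(\rho^{-N})$.

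Suppose that $\lambda(\sqrt\rho H)\leq M/2$, with the minimum attained at $X'$. For each $X\in L(M/2)$, both $X$ and $X+X'$ lie in $L(M)$, and the corresponding received points are at distance at most $1/2$. The sum of their conditional error probabilities is thus bounded below by an absolute constant. Sum over $X$ and use $\abs{L(M/2)}\gg\abs{L(M)}$.
\end{IEEEproof}

The next lemma is the outage computation of \cite{ZT,VL} with weights. Its proof is in Appendix A.

\begin{lemma}\label{laplace}
Let $H_\nu\in M_{p_\nu,q_\nu}(\K_\nu)$ be finitely many matrices whose real coordinates are i.i.d.\ centered Gaussians. Let $\sigma_{\nu,i}$, $i\leq\min(p_\nu,q_\nu)$, be their singular values, and let $t_\nu>0$. For $u>0$,
$$\PP\Big\{\prod_{\nu,i}(1+\rho\sigma_{\nu,i}^2)^{t_\nu}\leq\rho^u\Big\}\doteq\rho^{-\Phi(u)},\qquad
\Phi(u)=\min\Big\{\sum_\nu\frac{\beta_\nu}2d^*_{p_\nu,q_\nu}(s_\nu):s_\nu\geq0,\ \sum_\nu t_\nu s_\nu\leq u\Big\}.$$
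\end{lemma}

Upper bounds for inverse determinant sums give lower bounds for the DMT \cite{VLL}. We will need a converse.

\begin{lemma}\label{detsum}
Let $L\subset M_n(\C)$ be a DMT optimal lattice of rank $k$, and let $\gamma=k(m+n-1)/n$. Then the nonzero elements of $L$ are invertible, and for every $\varepsilon>0$,
\begin{equation}\label{sum}
\sum_{X\in L(M)\setminus\{0\}}\abs{\det(X/M)}^{-2m}\ll M^{\gamma+\varepsilon}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\mathcal E(R)=\{A:\lambda(A)\leq R\}$. The density of $\sqrt\rho H$ is $\gg\rho^{-mn}$ on the ball of radius $\sqrt\rho$, and $\rho^{(m+n-1)r}=M^\gamma$. Fix $N$ with $2mN>\gamma+1$. Lemma \ref{twosided}, applied with $M=2R$ and a sufficiently small fixed $r$, gives
\begin{equation}\label{trunc}
\vol\{A\in\mathcal E(R):\norm A\leq R^N\}\ll R^{\gamma+\varepsilon}.
\end{equation}

Suppose that $\norm{vX}\leq R^{1-N}$ for some nonzero $X\in L(R/2)$ and some unit row vector $v$. Then the set in \eqref{trunc} contains all matrices $uv+A'$ with $u\in\C^m$, $\norm u\leq R^N/4$, $A'v^*=0$ and $\norm{A'}\leq1/2$. These fill a volume $\gg R^{2mN}$, which is impossible for large $R$. Hence all singular values of the nonzero elements of $L(R/2)$ exceed $R^{1-N}$, and $\mathcal E(R/2)$ lies in the ball of radius $R^N$. It follows that $\vol\mathcal E(R)\ll R^{\gamma+\varepsilon}$.

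By a packing argument, the number of nonzero $X\in L$ with $Q_A(X)\leq R^2$ is $O((R/\lambda(A))^k)$. It is zero if $\lambda(A)>R$. Split the range $\lambda(0)\leq\lambda(A)\leq R$ dyadically. Since $\gamma\geq k$,
$$\sum_{X\neq0}\vol\{A:Q_A(X)\leq R^2\}\ll\sum_{j\geq0}2^{jk}(2^{-j}R)^{\gamma+\varepsilon}\ll R^{\gamma+\varepsilon}.$$
Take $R=2M$. For $X\in L(M)$, the term on the left is at least $\vol\{A:\norm{AX}\leq M\}$, which is a constant multiple of $\abs{\det(X/M)}^{-2m}$.
\end{IEEEproof}

\section{The DMT of division algebra codes}

In this section $T=n$ and $L=\psi(\Lambda)$, so that $k=q^2[F:\Q]$.

\begin{thm}\label{main}
For every $\D$, $\Lambda$ and $\psi$, every $m\geq1$ and every $r>0$, the DMT of $\psi(\Lambda)$ is
$$d(r)=\min\Big\{\sum_\nu\frac{\beta_\nu}2\,d^*_{p_\nu,q_\nu}(s_\nu)\;:\;s_\nu\geq0,\ \sum_\nu\beta_\nu q_\nu s_\nu\leq2nr\Big\}.$$
Explicitly, for each $\nu$ and each $1\leq i\leq\min(p_\nu,q_\nu)$ take a segment of
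$$\text{width}\quad\frac{\beta_\nu q_\nu}{2n}\qquad\text{and slope}\quad-\frac{n(p_\nu+q_\nu-2i+1)}{q_\nu}.$$
The graph of $d$ starts at $(0,mn)$, runs through these segments from the steepest to the flattest, and is zero afterwards.
\end{thm}

\begin{cor}\label{optimal}
For $m\geq2$, the code $\psi(\Lambda)$ is DMT optimal if and only if $F$ is imaginary quadratic and $n=q$. For $m=1$, it is DMT optimal if and only if all $\mu_\nu$ equal $1$ and every real place of $F$ is ramified in $\D$.
\end{cor}

\begin{remark}
The curve depends on $\psi$ only through the $\mu_\nu$, so conjugate embeddings have the same DMT. In particular, the regular representation of a $\Q$-central algebra has the same DMT as its real or quaternionic conjugate.
\end{remark}

\begin{ex}
Let $F=\Q$ and $n=q$. Then $d(r)=\frac12d^*_{2m,n}(2r)$ in the unramified case and $d(r)=2d^*_{m,n/2}(r)$ in the ramified case. These are the curves $d_1$ and $d_2$ of \cite{LVG,VL}.
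\end{ex}

\begin{ex}
Let $\D$ be a quaternion division algebra over $\Q(\sqrt[3]2)$, with $n=4$ and $m=2$. If the real place is unramified, the vertices of the curve are $(0,8)$, $(\frac14,\frac{11}2)$, $(1,1)$, $(\frac32,0)$. If it is ramified, they are $(0,8)$, $(\frac12,4)$, $(1,1)$, $(\frac32,0)$.
\end{ex}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Fix a $\Z$-basis $y_1,\dots,y_k$ of $\Lambda$. A nonzero $x\in\Lambda$ is invertible in $\D$, so $xy_1,\dots,xy_k$ are linearly independent. For every $A$,
$$Q_A(\psi(xy_i))\leq\norm{\psi(y_i)}^2Q_A(\psi(x)).$$
Thus all successive minima of $L$ with respect to $Q_A$ are $\asymp\lambda(A)$, uniformly in $A$. By Minkowski's second theorem, $\lambda(A)^k$ is comparable to the covolume of $L$ in the metric $Q_A$.

By Lemma \ref{module} and the equivalence of norms,
$$Q_{\sqrt\rho H}(\psi(x))\asymp\sum_\nu\big(\norm{x_\nu}^2+\rho\norm{H_\nu x_\nu}^2\big),$$
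uniformly in $x\in\D_\R$, $H$ and $\rho$. The form on the right has the eigenvalues $1+\rho\sigma_{\nu,i}^2$, each with real multiplicity $\beta_\nu q_\nu$. Its other eigenvalues equal $1$. Therefore
\begin{equation}\label{minimum}
\lambda(\sqrt\rho H)^k\asymp\prod_{\nu,i}(1+\rho\sigma_{\nu,i}^2)^{\beta_\nu q_\nu/2}.
\end{equation}

The vector $(H_\nu)_\nu$ is a nondegenerate centered Gaussian. Its density lies between constant multiples of two isotropic Gaussian densities, and rescaling the $H_\nu$ by a constant changes \eqref{minimum} by a bounded factor. We may therefore use Lemma \ref{laplace} with $t_\nu=\beta_\nu q_\nu/2$. Since $M^k=\rho^{rn}$ and $\Phi$ is continuous, both bounds in Lemma \ref{twosided} are $\doteq\rho^{-\Phi(rn)}$. This is the stated formula.

The function $d^*_{p,q}$ is convex, with slope $-(p+q-2i+1)$ on $[i-1,i]$. So the minimum is attained by using the steepest segments first, which gives the explicit description.
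\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{optimal}]
The initial slope of $d$ is $-n-\max_\nu n(p_\nu-1)/q_\nu$. Optimality thus forces $n(p_\nu-1)/q_\nu\leq m-1$ for all $\nu$. We always have $p_\nu\geq m$ and $q_\nu\leq n$.

For $m\geq2$ it follows that $p_\nu=m$ and $q_\nu=n$. Then $F$ has a single infinite place, which is complex, and $q=n$. In that case $d=d^*_{m,n}$. For $m=1$ it follows that all $p_\nu=1$, which is the stated condition. In that case every segment has slope $-n$, so $d=d^*_{1,n}$.
\end{IEEEproof}

\section{DMT bounds for general asymmetric lattice codes}

We now drop the algebraic structure. Let $\Delta_m(X)$ be the product of the squares of the $m$ smallest singular values of $X$. A lattice of rank $2mn$ in $M_n(\C)$ with $\inf_{X\neq0}\Delta_m(X)>0$ is approximately universal, and hence DMT optimal \cite{TV,VL}.

\begin{thm}\label{AU}
Let $m\leq n$, and let $L\subset M_n(\C)$ be a lattice of rank $2mn$ with $\inf_{X\in L\setminus\{0\}}\Delta_m(X)>0$. Then $m=n$ or $(n,m)=(2,1)$.
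\end{thm}

\begin{thm}\label{generic}
Let $m<n\leq T$ and $k=2mT$. For Lebesgue almost every $k$-tuple of matrices in $M_{n,T}(\C)$, the lattice they generate is DMT optimal if $T\geq m+n-1$, and is not DMT optimal if $T<m+n-1$.
\end{thm}

\begin{thm}\label{nogo}
Let $m\geq3$. Let $L\subset M_n(\C)$ be a DMT optimal lattice whose real span is a complex subspace of complex dimension $\kappa n$. Then
$$n\leq\ell^32^{\ell+2},\qquad\text{where }\ell=\lfloor2\kappa\rfloor+1.$$
In particular, no such lattice has rank $2mn$ if $n>(2m+1)^32^{2m+3}$.
\end{thm}

\begin{remark}
By Theorem \ref{nogo}, an optimal complex linear code of delay $n$ must carry at least $(\frac12-o(1))\log_2n$ symbols per channel use once $m\geq3$. By Theorem \ref{generic}, $2m$ real symbols per channel use suffice for a real linear code of delay $n+m-1$.
\end{remark}

\subsection{Proof of Theorem \ref{AU}}

Let $V$ be the real span of $L$. Suppose that some nonzero $X_0\in V$ has rank at most $n-m$. By Minkowski's theorem, for every $\varepsilon>0$ there is a nonzero $X\in L$ within distance $\varepsilon$ of the line $\R X_0$. Then $\Delta_m(X)\leq\varepsilon^{2m}$, contrary to the hypothesis.

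So for every $m$-dimensional space $U$ of row vectors, the map $V\to\mathrm{Hom}(U,\C^n)$ given by $X\mapsto(v\mapsto vX)$ is injective. Both spaces have real dimension $2mn$, so it is bijective. Let $\mathcal S$ be the tautological bundle on the Grassmannian $\mathrm{Gr}(m,n)$. We have shown that $(\mathcal S^*)^{\oplus n}$ is trivial as a real vector bundle. Hence the first rational Pontryagin class $p_1(\mathcal S)$ vanishes.

Now let $m<n$ and $n\geq3$. Choose $j\in\{1,2\}$ with $j\leq m$ and $m-j+3\leq n$. Fix subspaces $U_0\subset U_1$ of dimensions $m-j$ and $m-j+3$. The spaces $U$ with $U_0\subset U\subset U_1$ form a complex projective plane. On this plane, $\mathcal S/U_0$ is $\mathcal O(-1)$ if $j=1$, and is the kernel of $\mathcal O^3\to\mathcal O(1)$ if $j=2$. So $p_1(\mathcal S)$ restricts to plus or minus the square of the hyperplane class. This is nonzero, a contradiction. \hfill\IEEEQED

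\subsection{Proof of Theorem \ref{generic}}

Let $B:\R^k\to M_{n,T}(\C)$ be a real linear map with i.i.d.\ standard Gaussian entries. Let $\Gamma\subset\R^k$ be an independent Haar random lattice of covolume one, and put $L=B\Gamma$. It suffices to prove the assertions almost surely for $L$. Indeed, by Fubini's theorem they then hold for some fixed $\Gamma=G\Z^k$ and almost every $B$, and $B\mapsto BG$ preserves null sets.

\paragraph{Case $T\geq m+n-1$}
We average over lattices as in \cite{ECD}, and also over the subspace that they span. The form $Q_{\sqrt\rho H}$ has the eigenvalues $1+\rho\sigma_i(H)^2$, $i\leq m$, each with real multiplicity $2T$. Let $B'$ be the composition of $B$ with the orthogonal projection to the sum of these eigenspaces. Given $H$, it is a standard Gaussian $k\times k$ matrix. Discarding the other eigenspaces gives
$$\det(Q_{\sqrt\rho H}\circ B)^{1/2}\geq\det(I+\rho HH^*)^T\abs{\det B'}.$$

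By Siegel's mean value theorem \cite{Siegel}, the expected number of nonzero points of $\Gamma$ in a Borel set is the volume of the set. Hence, given $B$ and $H$, the event $\lambda(\sqrt\rho H)\leq R$ has probability
$$\ll\min\big(1,\ R^k\det(I+\rho HH^*)^{-T}\abs{\det B'}^{-1}\big).$$
The variable $\abs{\det B'}$ is a product of independent $\chi$ variables with $1,\dots,k$ degrees of freedom. So $\mathbb E\abs{\det B'}^{-\theta}<\infty$ for $0<\theta<1$, and
$$\mathbb E_L\,P(\rho,\rho^{rT/k})\ll\mathbb E_H\min\big(1,\rho^{rT}\det(I+\rho HH^*)^{-T}\big)^\theta.$$
Split the last expectation according to the size $\rho^s$ of the determinant. By Lemma \ref{laplace}, it decays with exponent at least
$$\inf_{s\geq r}\big(d^*_{m,n}(s)+\theta T(s-r)\big)\geq\theta\, d^*_{m,n}(r),$$
because the slopes of $d^*_{m,n}$ are at most $m+n-1\leq T$ in absolute value.

Let $\theta\to1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $P(\rho,\rho^{rT/k})\dotleq\rho^{-d^*_{m,n}(r)}$ for all rational $r>0$, as $\rho$ runs through the powers of $2$. The function $P(\rho,R)$ decreases in $\rho$ and increases in $R$. Lemma \ref{twosided} and the continuity of $d^*_{m,n}$ now give $P_e\dotleq\rho^{-d^*_{m,n}(r)}$ for all $r>0$.

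\paragraph{Case $T<m+n-1$}
Put $h=T-n+1$, so that $1\leq h<m$ and $k>2T$. For almost every $B$, the space $V=B\R^k$ projects onto the space of first rows, and contains a matrix $X_0$ of rank $n-1$ whose first row is zero. The matrices of rank $n-1$ form a manifold of real codimension $2h$. Its tangent space at $X_0$ contains all matrices with zero first row, so $V$ is transversal to it at $X_0$. Consequently the set
$$\{X\in V:\sigma_{\min}(X)\leq\norm X^{1-k/(2h)}\}$$
has volume $\gg R^k(R^{-k/(2h)})^{2h}=1$ in each large shell $R\leq\norm X\leq2R$.

A Borel set of infinite volume in $\R^k$, $k\geq3$, contains infinitely many points of almost every lattice of covolume one \cite{Rogers,Schmidt}. So almost surely our set contains infinitely many $X\in L$.

Fix $0<r<h/T$. For each such $X$, choose $\rho$ so that $M=4\norm X$. Then $\sigma_{\min}(X)^2/\norm X^2\ll\rho^{-rT/h}$, and Lemma \ref{twosided} gives
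$$P_e\gg\PP\{\rho\norm{HX}^2\leq\norm X^2\}\gg\rho^{-m(n-1)}\rho^{-m(1-rT/h)}=\rho^{-mn+mTr/h}.$$
This holds along a sequence $\rho\to\infty$. Since $mT/h=m+m(n-1)/h>m+n-1$, the lattice is not DMT optimal. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{nogo}}

We will contradict \eqref{sum} by finding many lattice points very close to the hypersurface $\det=0$. The following lemma, proved in Appendix B, supplies them when a high derivative of a defining function is sufficiently nondegenerate. In this subsection all dimensions are complex.

\begin{lemma}\label{weyl}
Let $L$ be a lattice of rank $2K$ in a $K$-dimensional complex space $V$. Let $f$ be holomorphic near $x_0\in V$, with $f(x_0)=0$ and $Df(x_0)\neq0$. Let $\ell\geq3$, and suppose that the cone
$$\mathcal N=\{(u_1,\dots,u_{\ell-1})\in V^{\ell-1}:D^\ell f(x_0)(u_1,\dots,u_{\ell-1},\cdot)=0\}$$
has codimension at least $\tau=\ell^22^{\ell+1}$. Then for every small neighborhood $\mathcal U$ of $x_0$ and all large $M$,
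$$\sum_{X\in L\cap M\mathcal U}\abs{f(X/M)}^{-2m}\gg M^{2K+\ell(m-1)}.$$
\end{lemma}

Let $V$ be the span of $L$, and let $K=\kappa n$. We may assume $n\geq2$. By Lemma \ref{detsum}, the bound \eqref{sum} holds with
$$\gamma=\frac{2K(m+n-1)}n=2K+2\kappa(m-1).$$
For $X\in L(M)$ write $x=X/M$. For a row vector $v$ and a column vector $w$ put
$$V_v=\{X\in V:vX=0\},\qquad V_{v,w}=\{X\in V_v:Xw=0\}.$$
Steps 1--3 deduce geometric properties of $V$ from \eqref{sum}. The use of Minkowski's theorem in boxes adapted to a hypersurface is in the spirit of \cite{Beresnevich}.

\smallskip
\emph{Step 1: If the matrices of corank at least $J$ have codimension $h$ in $V$, then}
\begin{equation}\label{corank}
mJ-h\leq\kappa(m-1).
\end{equation}
These matrices form a cone of dimension $K-h$. So $\gg M^{2(K-h)}$ nonzero points of $L(M)$ lie within a bounded distance of it. Each of them has $\abs{\det x}\ll M^{-J}$. By \eqref{sum}, $2(K-h)+2mJ\leq\gamma$, which is \eqref{corank}.

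\smallskip
\emph{Step 2: For generic $v$, the map $X\mapsto vX$ from $V$ to $\C^n$ is onto, and $V_v$ contains a matrix of corank one.}

Let $h\leq n$ be the maximal rank of this map, and let $O$ be the Zariski open set of $v$ where it is attained. Let $J\geq1$ be the least corank of an element of $V_v$ with $v\in O$. Put $\eta=M^{-K/h}$.

For each $v$ in a fixed compact ball in $O$, Minkowski's theorem gives a nonzero $X\in L(M)$ such that $x$ is within $O(\eta)$ of $V_v$. Then $\norm{vx}\ll\eta$ and $\abs{\det x}\ll\eta^J$. For a given $x$, the vectors $v$ with $\norm{vx}\ll\eta$ fill a volume $\ll\eta^{2n}\abs{\det x}^{-2}$. Summing over the points $x$ so obtained,
$$1\ll\eta^{2n}\sum_x\abs{\det x}^{-2}\ll\eta^{2n+2J(m-1)}M^{\gamma+\varepsilon}.$$
Hence $(n+J(m-1))/h\leq(n+m-1)/n$. This forces $h=n$ and $J=1$. Having corank one is an open condition on the vector bundle $\{(v,X):v\in O,\ X\in V_v\}$, so the claim follows.

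\smallskip
By Step 2, the variety
$$\mathcal Y=\{(v,w,X):v\in O,\ w\neq0,\ X\in V_{v,w},\ \operatorname{rank}X=n-1\}$$
is irreducible of dimension $n+(K-n)+1=K+1$. Let $g$ be the dimension of its image under $(v,w,X)\mapsto(v,w)$. The fiber over a point of the image is open in $V_{v,w}$. So the image contains a smooth variety $\Omega$ of dimension $g$ on which $\dim V_{v,w}=K+1-g$. On $\Omega$, the codimension of $V_{v,w}$ in $V_v$ is
$$\omega=g-n-1.$$

\emph{Step 3: We have $\omega\geq n/2-1$.}

Put $\eta=M^{-K/g}$, and let $(v,w)$ range over a compact subset of $\Omega$ with nonempty interior. The space $V_{v,w}$ has codimension $g-1$ in $V$, and the functional $x\mapsto vxw$ vanishes on it. So the symmetric convex set
$$\{x\in V:\norm x\leq1,\ \operatorname{dist}(x,V_{v,w})\leq C\eta,\ \abs{vxw}\leq C\eta^2\}$$
has volume $\gg C^{2(g-1)}\eta^{2g}$. For a large constant $C$, it contains a point $x=X/M$ with $X\in L\setminus\{0\}$. This point satisfies
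\begin{equation}\label{box}
\norm{vx}\ll\eta,\qquad\norm{xw}\ll\eta,\qquad\abs{vxw}\ll\eta^2.
\end{equation}
In orthonormal bases adapted to $v$ and $w$, the first row and column of $x$ are $O(\eta)$, and their common entry is $O(\eta^2)$. Thus $\abs{\det x}\ll\eta^2$. The conditions \eqref{box} persist when $v$ and $w$ move by $O(\eta)$. So the bounded pairs $(v,w)\in\C^{2n}$ that satisfy \eqref{box} for one of these points $x$ fill a volume $\gg\eta^{4n-2g}$.

We now bound the volume that one point $x$ accounts for. After unitary changes of variables, $x=\operatorname{diag}(s_1,\dots,s_n)$ with $0<s_1\leq\dots\leq s_n$, and $s_1\ll\eta$. For $i\geq2$, \eqref{box} gives $\abs{v_i},\abs{w_i}\ll\eta/s_i$. Once these coordinates are fixed, $v_1w_1$ lies in a disc of radius $O(\delta)$, where $\delta=\eta^2/s_1\gg\eta$. The bounded pairs $(v_1,w_1)$ with this property have volume
$$\ll\int_{\abs{v_1}\ll1}\min(1,\delta^2\abs{v_1}^{-2})\,dv_1\ll\delta^2\log M.$$
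The volume accounted for by $x$ is therefore
$$\ll\eta^{4n}s_1^2\abs{\det x}^{-4}\log M\ll\eta^{4n+2}\,\eta^{4(m-2)}\abs{\det x}^{-2m}\log M.$$
Summing over $x$ and using \eqref{sum}, we get $1\ll\eta^{2g+4m-6}M^{\gamma+\varepsilon}$. Hence $(2m-3)/g\leq(m-1)/n$. For $m\geq3$ this gives $g\geq3n/2$, as claimed.

\smallskip
\emph{Step 4: For $(v,w)\in\Omega$, the matrices of corank at least $(\omega-\tau)/(\ell-2)$ have codimension at most $\tau$ in $V_{v,w}$.}

Here $\ell=\lfloor2\kappa\rfloor+1$ and $\tau=\ell^22^{\ell+1}$. Step 2 gives $\kappa\geq1$, so $\ell\geq3$. Choose $x_0\in V_{v,w}$ of rank $n-1$. Change bases on both sides so that $v$ and $w$ are the first coordinate vectors and $x_0=\operatorname{diag}(0,I)$. This multiplies determinants by a nonzero constant. For $y\in V$ write
$$y=\begin{pmatrix}a(y)&b(y)\\c(y)&Z(y)\end{pmatrix},\qquad f(x_0+y)=a(y)-b(y)(I+Z(y))^{-1}c(y).$$
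Then $\det(x_0+y)=f(x_0+y)\det(I+Z(y))$. By Step 2 the map $(a,b)$ is onto $\C^n$, and in particular $Df(x_0)=a\neq0$. Since $2K+\ell(m-1)>\gamma$, the conclusion of Lemma \ref{weyl} would contradict \eqref{sum}. So $\mathcal N$ has a component of codimension less than $\tau$.

Following Birch \cite{Birch}, we intersect $\mathcal N$ with a diagonal, namely the linear space
$$\{(z,\dots,z,y):z\in V_{v,w},\ y\in V_v\}.$$
Every component of the cone $\mathcal N$ contains $0$. So the intersection has an irreducible component $\mathcal P$ of codimension at most $\tau$ in $V_{v,w}\times V_v$.

The Taylor term of $f$ of degree $\ell$ is $\pm bZ^{\ell-2}c$. We have $b(z)=b(y)=0$ and $c(z)=0$. Hence, for every $y'\in V$,
$$D^\ell f(x_0)(z,\dots,z,y,y')=\pm(\ell-2)!\;b(y')Z(z)^{\ell-2}c(y).$$
As $b$ is onto, $Z(z)^{\ell-2}c(y)=0$ on $\mathcal P$.

The image of $\mathcal P$ in $V_{v,w}$ has codimension at most $\tau$. The fiber over any $z$ in this image has codimension at most $\tau$ in $V_v$. For such $z$, the linear map $y\mapsto Z(z)^{\ell-2}c(y)$ thus has rank at most $\tau$ on $V_v$. On the other hand, $c$ has rank $\omega$ on $V_v$, since its kernel there is $V_{v,w}$. It follows that
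$$\omega-\tau\leq\dim\ker Z(z)^{\ell-2}\leq(\ell-2)\dim\ker Z(z),$$
which proves the claim.

\smallskip
\emph{Step 5: Conclusion.}
Consider the triples $(v,w,z)$ with $(v,w)\in\Omega$ and $z\in V_{v,w}$. By Step 4, there is an integer $J\geq(\omega-\tau)/(\ell-2)$ such that the triples in which $z$ has corank exactly $J$ form a set of dimension at least $K+1-\tau$. Given $z$, the pair $(v,w)$ lies in a space of dimension $2J$. So the matrices of corank $J$ have codimension at most $\tau+2J$ in $V$.

Now \eqref{corank} gives $(m-2)J\leq\tau+\kappa(m-1)$. Since $m\geq3$, we get $J\leq\tau+2\kappa<\tau+\ell$. Together with Step 3,
$$\frac n2\leq\omega+1\leq1+\tau+(\ell-2)(\tau+\ell)\leq\ell\tau.$$
Thus $n\leq2\ell\tau=\ell^32^{\ell+2}$. For rank $2mn$ we have $\kappa=m$ and $\ell=2m+1$. \hfill\IEEEQED

\appendix

\subsection{Proof of Lemma \ref{laplace}}

Consider one factor and omit the index $\nu$. The squared singular values $\xi_1\geq\xi_2\geq\cdots$ have the classical Wishart density (see \cite{DE}), proportional to
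$$\prod_i\xi_i^{\beta(\abs{p-q}+1)/2-1}e^{-c\xi_i}\prod_{i<j}(\xi_i-\xi_j)^\beta$$
for some $c>0$. Put $\xi_i=\rho^{-\alpha_i}$ and $c_i=\frac\beta2(p+q-2i+1)>0$.

Since $\xi_i-\xi_j\leq\xi_i$, the density of $\alpha$ is $O(\rho^{-\sum c_i\alpha_i})$ up to a power of $\log\rho$. A matching lower bound holds uniformly on compact subsets of $\{0<\alpha_1<\alpha_2<\cdots\}$. For each $\varepsilon>0$, the probability that $\alpha_1<-\varepsilon$ decays faster than any power of $\rho$. Finally, $1+\rho\xi_i$ is within a factor $2$ of $\rho^{(1-\alpha_i)^+}$.

By Laplace's method, the required exponent is the minimum of $\sum_{\nu,i}c_{\nu,i}\alpha_{\nu,i}$ over the ordered nonnegative $\alpha$ with
$$\sum_\nu t_\nu s_\nu\leq u,\qquad s_\nu=\sum_i(1-\alpha_{\nu,i})^+.$$
The upper and lower bounds agree because this region is convex and has nonempty interior. The $c_{\nu,i}$ decrease in $i$. So for a given $s_\nu$, the best choice has $\lfloor s_\nu\rfloor$ coordinates equal to $0$, the next one (if any) equal to $1+\lfloor s_\nu\rfloor-s_\nu$, and the rest equal to $1$. Its cost is $\frac{\beta_\nu}2d^*_{p_\nu,q_\nu}(s_\nu)$. \hfill\IEEEQED

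\subsection{Proof of Lemma \ref{weyl}}

\emph{A volume estimate.}
For $u\in V^{\ell-1}$ put $\Theta(x,u)=D^\ell f(x)(u_1,\dots,u_{\ell-1},\cdot)\in V^*$. We use the following case of \cite[Proposition 2.2]{DK}. Let $\Theta$ be a holomorphic map and $s>0$. If the restriction of $\norm\Theta^{-2s}$ to a complex submanifold is integrable near a point, then for $0<s'<s$ the function $\norm\Theta^{-2s'}$ is integrable on a full neighborhood of that point.

Choose a $\tau$-dimensional subspace $E\subset V^{\ell-1}$ with $E\cap\mathcal N=\{0\}$. On $\{x_0\}\times E$ we have $\norm\Theta\asymp\norm u^{\ell-1}$, so $\norm\Theta^{-2s}$ is locally integrable there for $s<\tau/(\ell-1)$. Hence $\norm\Theta^{-2\tau/\ell}$ is integrable near $(x_0,0)$. After shrinking $\mathcal U$, homogeneity in $u$ and Markov's inequality give
\begin{equation}\label{sublevel}
\vol\{(x,u):x\in\mathcal U,\ \norm{u_i}\leq2,\ \norm{\Theta(x,u)}\leq\delta\}\ll\delta^{2\tau/\ell}.
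\end{equation}
We may also assume that $Df\neq0$ on $\mathcal U$.

\smallskip
\emph{An exponential sum.}
Let $\varphi\geq0$ be smooth and compactly supported in $\mathcal U$, with $\varphi(x_0)>0$. Write $e(t)=e^{2\pi it}$, and for $\xi\in\C$ put
$$S_M(\xi)=M^{-2K}\sum_{X\in L}\varphi(X/M)\,e\big(\re\xi f(X/M)\big).$$
We claim that
\begin{equation}\label{decay}
\abs{S_M(\xi)}\ll(1+\abs\xi)^{-8/3}\qquad\text{for }\abs\xi\leq M^{\ell/2}.
\end{equation}
This is trivial for bounded $\xi$. Otherwise put $B=\abs\xi^{1/\ell}\leq M^{1/2}$ and $N=M/B\geq B$. Let $G$ be a bounded function on $L$ supported in a ball of radius $O(M)$. Averaging over shifts by $L(N/2)$ and applying the Cauchy--Schwarz inequality gives van der Corput's inequality
$$\Big|M^{-2K}\sum_XG(X)\Big|^2\ll N^{-2K}\sum_{Y\in L(N)}\Big|M^{-2K}\sum_XG(X+Y)\overline{G(X)}\Big|.$$
Apply it $\ell-1$ times, and write the shifts as $Y_i=Nu_i$. Then $\abs{S_M(\xi)}^{2^{\ell-1}}$ is bounded by a constant times the average, over $u\in(N^{-1}L(N))^{\ell-1}$, of
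\begin{equation}\label{differenced}
\Big|M^{-2K}\sum_{X\in L}\varphi_u(X/M)\,e\big(B\re f_u(X/M)\big)\Big|.
\end{equation}
Here $\varphi_u$ is a product of translates of $\varphi$. It is supported in the support of $\varphi$ and has uniformly bounded derivatives. The function $f_u$ is $\xi/B$ times the iterated difference of $f$ with steps $u_i/B$. So
$$f_u(x)=\frac\xi{\abs\xi}D^{\ell-1}f(x)(u_1,\dots,u_{\ell-1})+O(B^{-1}),$$
with the same error bound for all derivatives in $x$.

Apply Poisson summation to \eqref{differenced}. Since $B\leq M^{1/2}$, integration by parts shows that the nonzero frequencies contribute $O(M^{-A})$ for every $A>0$. The zero frequency is a constant multiple of $\int\varphi_u\,e(B\re f_u)\,dx$.

Split this integral with a smooth cutoff function of $B^{1/3}Df_u(x)$. As $f_u$ is holomorphic, the gradient of $\re f_u$ has length $\norm{Df_u}$. On the part where $\norm{Df_u}\geq B^{-1/3}$, each integration by parts gains a factor $B^{-1}B^{2/3}$, so this part is $O(B^{-A})$ for every $A$. The other part is
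$$\ll\vol\{x\in\mathcal U:\norm{\Theta(x,u)}\ll B^{-1/3}\}.$$

The map $\Theta$ is Lipschitz on bounded sets of $u$, and the points $u$ form a grid of mesh $O(1/N)=O(1/B)$. The average over $u$ is therefore bounded by \eqref{sublevel} with $\delta\asymp B^{-1/3}$. We obtain
$$\abs{S_M(\xi)}^{2^{\ell-1}}\ll B^{-2\tau/(3\ell)}=\abs\xi^{-2^{\ell+2}/3},$$
which is \eqref{decay}.

\smallskip
\emph{Counting.}
Choose a nonzero Schwartz function $\chi\geq0$ on $\C$ of the form $\chi(z)=\int\hat\chi(\xi)e(\re\xi z)\,d\xi$, with $\hat\chi$ supported in the unit disc. Then $\hat\chi(0)>0$, and
\begin{equation}\label{count}
M^{\ell-2K}\sum_{X\in L}\varphi(X/M)\,\chi\big(M^{\ell/2}f(X/M)\big)=\int_\C\hat\chi(M^{-\ell/2}\xi)\,S_M(\xi)\,d\xi.
\end{equation}
For fixed $\xi$, the Riemann sum $S_M(\xi)$ tends to a positive constant times $\int\varphi\,e(\re\xi f)\,dx$. This is the Fourier transform of the image of the measure $\varphi\,dx$ under $f$. Since $f$ is a submersion, the image measure has a smooth compactly supported density, which is positive at $0$.

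By \eqref{decay}, dominated convergence and Fourier inversion, \eqref{count} tends to a positive limit. Finally $\chi(z)\ll\abs z^{-2m}$, so
$$\sum_{X\in L\cap M\mathcal U}\abs{f(X/M)}^{-2m}\gg M^{m\ell}M^{2K-\ell}=M^{2K+\ell(m-1)}.$$
This proves the lemma. \hfill\IEEEQED

\end{document}
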